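# Exact stability thresholds and nonspherical instability of vacuum space-times in scalar-tensor gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the growing modes of static, spherically symmetric vacuum solutions of scalar-tensor theories (STT) with a canonical massless scalar. The two radial boundary-value problems, previously solved numerically, are shown to have at most one growing mode, whose onset is given by an elementary equation. We then turn to nonspherical perturbations of the solutions that end at a finite value of the Einstein-frame scalar. These include the radially stable solutions of the Barker and Schwinger theories. We use the covariant form of the radial boundary condition, which fixes the Einstein-frame metric of the singular surface. For all parameter values, there are exactly two growing polar modes for each spherical harmonic with $\ell\ge2$, and also with $\ell=1$ if the Einstein-frame mass is positive. Under this condition, therefore, none of these solutions is stable.

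## 1. Introduction

A static solution can describe a long-lived object only if it survives small perturbations. When a scalar field is present, this test is often confined to radial perturbations, on the grounds that a centrifugal barrier can only stabilize the system. The argument is sound for a test field. It can fail for metric perturbations of a space-time with a timelike edge, because the boundary conditions may then contain the frequency.

The radial instability of Fisher's solution of general relativity [1] was found in [2]. Perturbations finite at the singularity were studied for positive masses in [3, 4], by variational and numerical methods. Bronnikov, Bolokhov, Skvortsova, Badalov and Ibadov [5] extended the problem to STT of the Bergmann-Wagoner-Nordtvedt class. They reduced it to two boundary-value problems and solved these by shooting. The Brans-Dicke and nonminimally coupled solutions came out unstable. The Barker solutions and one branch of the Schwinger solutions came out stable, except in a narrow range of positions of the singularity. The later extensions to Maxwell and nonlinear electromagnetic fields [6, 7] also deal with radial perturbations.

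The present paper goes beyond [5] in two ways. First, we obtain the exact stability criterion and the number of growing modes for both radial problems, with any sign of the mass. Second, and mainly, we prove that the solutions found stable in [5] are unstable in every multipole $\ell\ge1$ once the boundary condition of [5] is written covariantly.

In the Einstein frame, this condition is that of a Dirichlet wall. The closest earlier result is due to Andrade, Kelly, Marolf and Santos [8], who found unstable modes outside spherical Dirichlet walls in vacuum gravity. An instability at all $\ell\ge2$ has also been found for self-gravitating thin shells [9]. In our problem the scalar and gravitational perturbations are coupled, and the mode count is proved for arbitrarily strong background fields.

Section 2 describes the background and Section 3 gives the perturbation equations. The boundary-value problems are formulated in Section 4 and solved in Section 5. Section 6 collects the results in a table.

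## 2. Background

We consider vacuum STT with the Lagrangian $f(\phi)R+2h(\phi)\phi^{,\alpha}\phi_{,\alpha}$, with $f>0$ and a nonphantom scalar. The Jordan-frame metric is $g_{\mu\nu}=\bar g_{\mu\nu}/f$. The Einstein-frame metric $\bar g_{\mu\nu}$ and a redefined scalar $\psi(\phi)$ obey

$$\bar R_{\mu\nu}=2\psi_{,\mu}\psi_{,\nu},\qquad \bar\Box\psi=0, \tag{1}$$

with the curvature convention in which this $\psi$ is canonical. A theory is thus specified by the function $f(\psi)$.

Fisher's solution with mass $m$ and scalar charge $C\neq0$ is

$$ds_E^2=e^{2\gamma}(dt^2-dz^2)-r^2d\Omega^2,\qquad \gamma=-aw,\quad r=\frac{k\,e^{aw}}{\sinh w},\quad \psi=\frac{Cw}{k},\quad dz=-\frac{r^2}{k}\,dw, \tag{2}$$

where $k=\sqrt{m^2+C^2}$ and $a=m/k\in(-1,1)$. Spatial infinity is at $w=0$ ($z=\infty$), and Fisher's singularity is at $w=\infty$ ($z=0$). The coordinate $x$ of [5] is $x=2k/(1-e^{-2w})$.

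A prime denotes $d/dz$. We put

$$b=\frac{r'}{r}=\frac{k(\coth w-a)}{r^2}>0,\quad q=\gamma'=\frac m{r^2},\quad p=\psi'=-\frac C{r^2},\quad \rho=\frac{e^{2\gamma}}{r^2}=\frac{k^2}{r^4\sinh^2w}, \tag{3}$$

and $c=b-q$. These functions satisfy

$$b'=\rho-2b^2,\quad q'=-2bq,\quad p'=-2bp,\quad \rho'=-2c\rho,\quad \rho=b^2+2bq-p^2. \tag{4}$$

## 3. Perturbation equations

Perturbations are taken proportional to $e^{\sigma t}$ and expanded in spherical harmonics $Y$ of multipolarity $\ell$. We write

$$n=\tfrac12(\ell-1)(\ell+2),\qquad \nu=n+1=\tfrac12\ell(\ell+1).$$

**Radial perturbations.** In the gauge $\delta r=0$, the amplitude $X$ of $\delta\psi$ obeys $X''+2bX'+2\rho p^2X/b^2=\sigma^2X$ [2, 5]. In terms of $w$, this is

$$X_{ww}+UX=\sigma^2\frac{r^4}{k^2}X,\qquad U=\frac{2}{\cosh^2(w-w_0)},\qquad \tanh w_0=a. \tag{5}$$

**Polar perturbations.** In the Regge-Wheeler gauge [10, 11], with $\mathcal Y=e^{\sigma t}Y$,

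$$\delta(ds_E^2)=-\big[e^{2\gamma}(H\,dt^2+2\sigma S\,dt\,dz+H\,dz^2)+r^2K\,d\Omega^2\big]\mathcal Y,\qquad \delta\psi=\chi\mathcal Y. \tag{6}$$

For $\ell\ge2$, the equality of the $tt$ and $zz$ amplitudes is the trace-free angular field equation. For $\ell=1$ it is a gauge condition, justified in Section 4.2. Linearizing (1), as in the general formalism of [12], gives

$$S'+2qS=H+K, \tag{7a}$$

$$K'+cK-bH+2p\chi=\nu\rho S, \tag{7b}$$

$$H'+2qH-K'-4p\chi=\sigma^2S, \tag{7c}$$

$$\chi''+2b\chi'-(\sigma^2+2\nu\rho+4p^2)\chi+2qpH=0, \tag{7d}$$

$$n\rho(H-K)-\sigma^2(K-bS)+qK'+2bqH-4bp\chi-2p\chi'=0. \tag{7e}$$

These are the $t\theta$, $tz$, $z\theta$, scalar and $zz$ equations, the last two simplified with (7c). For $\sigma\ne0$, the other field equations follow from the Bianchi identities.

Eliminating $K'$ turns (7e) into the constraint

$$\mathcal C\equiv(n\rho+3bq)H-(\sigma^2+n\rho+qc)K+(\sigma^2b+\nu\rho q)S-2p(2b+q)\chi-2p\chi'=0. \tag{8}$$

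Equations (7a)–(7d) form a regular linear system for $(H,K,S,\chi,\chi')$ on $z>0$. Together with (4), they imply $\mathcal C'=(q-2b)\mathcal C$. Hence, for every $\sigma$, the solutions of (7) are analytic in $z$ and form a four-dimensional space.

A reduction to two second-order equations is known for general scalar-tensor backgrounds [13]. We need an explicit form adapted to the boundary conditions. Let

$$\Lambda=\nu-\frac{bc}{\rho}=n+\frac{3bq-p^2}{\rho},\qquad\text{so that}\qquad \rho\Lambda'=4b^2c-2bc^2-\rho(b+c). \tag{9}$$

Where $\Lambda\ne0$, define $G,T,\Phi,\Xi$ by

$$K=\nu G+bT,\qquad S=T+cG/\rho,\qquad 2\chi=\Phi+pT,\qquad \Xi=T-G'/\rho. \tag{10}$$

Equations (7a) and (7b) become

$$H=T'+qT-c\,\Xi-nG,\qquad \rho\Lambda\,\Xi=nbG+p\Phi, \tag{11}$$

and (7e) becomes

$$\rho\Lambda(T'+2qT)=\sigma^2\Lambda G+nbG'+p\Phi'+2bp\Phi+(2n\rho b+2bqc+q\rho)\Xi+n[(2n+1)\rho+2bq]G. \tag{12}$$

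Now $T'+2qT=(G''+2bG')/\rho+\Xi'+2q\Xi$. Substituting $\Xi$ from (11) into (12), we obtain

$$G''+2bG'-2n\rho G+2\mathcal D=\sigma^2G,\qquad \mathcal D=\Big(\frac{nb}{\Lambda}\Big)'G+\Big(\frac p\Lambda\Big)'\Phi. \tag{13a}$$

Eliminating $T''$ between (7c) and (7d), and using (13a), gives

$$\Phi''+2b\Phi'-(2\nu\rho+2p^2)\Phi+2p\big[c\mathcal D/\rho-nbG-(n\rho+bc+2qc)\Xi\big]=\sigma^2\Phi .$$

By (9) and (11), this is

$$\Phi''+2b\Phi'-(2\nu\rho+4p^2)\Phi+2\Big(\frac{p^2c}{\rho\Lambda}\Big)'\Phi+2n\nu\Big(\frac p\Lambda\Big)'G=\sigma^2\Phi. \tag{13b}$$

By (10) and (11), the pair $(G,\Phi)$ determines the perturbation. Both solution spaces have dimension four, so the **master equations** (13) are equivalent to (7) wherever $\Lambda\neq0$. As checks, (13a) with $p=0$ is Zerilli's equation for $rG$, and (13b) with $\nu=0$ is the radial equation.

The function $\Lambda$ can vanish in the strong-field region. At such points we rely on the regular system (7).

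For real $\sigma^2$, Eqs. (13) conserve the flux

$$J=r^2\,{\rm Im}\,(n\nu\,G^*G'+\Phi^*\Phi'). \tag{14}$$

Since $J$ is meromorphic near the real $z$ axis and has zero derivative, it keeps its value across the zeros of $\Lambda$.

**Axial perturbations.** Here $\delta\psi=0$. For $\ell\ge2$, the Regge-Wheeler amplitudes of $\delta\bar g_{t\varphi}$ and $\delta\bar g_{z\varphi}$ can be written as $h_0=Z'$ and $h_1=\sigma Z$, where [10, 12]

$$(Z'/r^2)'=(\sigma^2+2n\rho)Z/r^2. \tag{15}$$

Axial perturbations with $\ell=1$ and $\sigma\neq0$ are pure gauge.

## 4. Stability conditions

A *growing mode* is a perturbation with ${\rm Re}\,\sigma>0$ that is not pure gauge, decays with its derivatives at spatial infinity, and satisfies the boundary condition at the singularity.

### 4.1. Solutions of particular theories

For radial perturbations we adopt the requirement of [5] that $\delta f/f=\mathcal A X$ be bounded, where $\mathcal A=d\ln f/d\psi$. As in [5], solutions that admit a conformal continuation are left aside. The examples of [5] belong to three general types.

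**Type I.** The solution ends at a finite $w=w_s$ (that is, at $z=z_s>0$, $\psi=\psi_s$), where $(\psi-\psi_s)\mathcal A$ has a finite nonzero limit. The requirement is then $X(w_s)=0$. This type includes Barker's theory, $f=1/\cos^2(\psi-\psi_0)$. It also includes Schwinger's theory, $f\propto(\psi-\psi_0)^{-2}$, when $\psi$ reaches $\psi_0$.

**Type II.** The solution extends to $w=\infty$, where $\mathcal A$ is bounded and $\psi\mathcal A$ is not. Since $U$ and $r^4$ decay exponentially in $w$, any solution of (5) equals $c_1+c_2w$ up to exponentially small terms. The requirement is $c_2=0$. This type includes the Brans-Dicke theory and the theories with $f=1-\xi\phi^2$, $\xi\ne0$.

**Type III.** The solution extends to $w=\infty$ with $\psi\mathcal A$ bounded, as on the other Schwinger branch. No restriction arises at the singularity, and the solution is unstable with arbitrary increments [5].

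Nonspherical perturbations are not discussed in [5], so we must specify their boundary condition. For type I, the singularity is a regular surface of the Einstein frame. The radial condition says that the surface $\psi=\psi_s$ keeps its radius. Its covariant form is that this surface keeps its intrinsic geometry: in some gauge,

$$\delta\psi=0,\qquad \delta\bar g_{ij}=0\quad(i,j=t,\theta,\varphi)\qquad\text{at } z=z_s, \tag{16}$$

with the Einstein-frame perturbation smooth up to $z_s$.

For $\ell=0$, condition (16) is exactly that of [5]. Indeed, it makes the gauge-invariant quantity $\delta\psi-p\,\delta r/r'$ vanish at $z_s$. Conversely, if $\delta\psi=\delta r=0$ there, then $\delta\bar g_{tt}(z_s)$ can be removed by redefining $t$.

For any $\ell$, (16) makes both $\delta f/f$ and the relative perturbation of $g_{\mu\nu}$ bounded at the singularity. A mode obeying (16) is therefore also admissible if one asks only for this boundedness.

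### 4.2. Boundary-value problems

Let us pass from the gauge (16) to the gauge (6) with a vector whose components are $\xi^t\mathcal Y$, $\xi^z\mathcal Y$, and $\xi$ times the gradient of $\mathcal Y$ on the unit sphere.

For $\ell\ge2$, the trace-free angular part of (16) gives $\xi(z_s)=0$.

For $\ell=1$, after the mixed angular components have been removed, one can still use vectors with $\xi^t=\sigma\xi/\rho$ and $\xi^z=-\xi'/\rho$. They change the difference of the $tt$ and $zz$ amplitudes by a nonzero multiple of $\xi''+2b\xi'-\sigma^2\xi$. The operator $-r^{-2}\partial_zr^2\partial_z$ with a Dirichlet condition is nonnegative. So for ${\rm Re}\,\sigma>0$, the form (6) is reached with a unique decaying $\xi$ such that $\xi(z_s)=0$. Pure gauge perturbations of the form (6) have $G=-2\xi$ and $\Phi=0$.

In both cases, the $t\theta$ component then gives $\xi^t(z_s)=0$. The remaining conditions in (16) read

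$$(H,K,\chi)=\xi^z\,(-2q,\,2b,\,p)\qquad\text{at } z=z_s, \tag{17}$$

or equivalently

$$B_1\equiv2b\chi-pK=0,\qquad B_2\equiv bH+qK=0\qquad\text{at } z=z_s. \tag{18}$$

Conversely, a solution obeying (18) is brought to the form (16) by a radial displacement supported near $z_s$.

By (10) and (11),

$$B_1=b\Phi-\nu pG,\qquad B_2=b(T'+2qT)-bc\,\Xi+(\nu q-nb)G.$$

If $\Lambda(z_s)\ne0$, Eq. (12) therefore turns (18) into

$$b\Phi=\nu pG,\qquad nbG'+p\Phi'+(\sigma^2\Lambda+\kappa)G=0, \tag{19}$$

where

$$\kappa=2\nu p^2+n[(2n+1)\rho+2bq]+\rho\Lambda\Big(\frac{\nu q}b-n\Big)+\frac{(2n\rho b+2bqc+q\rho-c\rho\Lambda)(nb^2+\nu p^2)}{b\rho\Lambda}. \tag{20}$$

The eigenvalue $\sigma^2$ appears in the boundary condition (19), which is why the centrifugal argument does not apply.

We thus have three problems, each with decay at spatial infinity.

1. Eq. (5) on $0<w<w_s<\infty$, with $X(w_s)=0$.
2. Eq. (5) on $0<w<w_s=\infty$, with $X$ bounded.
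3. Eqs. (7) on $z>z_s$, with the conditions (18).

The first two are those of [5].

## 5. Analytical study

### 5.1. Boundary-value problems 1 and 2

**Theorem 1.** *For $0<a<1$, let $w_*(a)$ be the unique root of*

$$w-\coth(w-w_0)=1/a,\qquad w>w_0={\rm artanh}\,a. \tag{21}$$

*Problems 1 and 2 have exactly one growing mode if $a>0$ and $w_s>w_*(a)$, and none otherwise.*

*Proof.* We use the classical Jacobi criterion. At $\sigma=0$, Eq. (5) has the solutions $\tanh(w-w_0)$ and $1-w\tanh(w-w_0)$. The combination vanishing at $w=0$ is

$$X_0=a+(1-aw)\tanh(w-w_0). \tag{22}$$

If $a\le0$, then $\tanh(w-w_0)>|a|$ for $w>0$, so $X_0>0$. If $a>0$, write

$$X_0=a\tanh(w-w_0)\,[\coth(w-w_0)+1/a-w].$$

On $(0,w_0)$ the tangent and the bracket are both negative, and $X_0(w_0)=a$. On $(w_0,\infty)$ the bracket decreases from $+\infty$ to $-\infty$. Thus $w_*$ is the only positive zero of $X_0$.

A growing mode satisfies

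$$I[X]\equiv\int_0^{w_s}\big(|X_w|^2-U|X|^2\big)dw=-\sigma^2\|X\|^2,\qquad \|X\|^2=\int_0^{w_s}\frac{r^4}{k^2}|X|^2dw.$$

Hence $\sigma>0$ and $I[X]<0$. Away from the zeros of $X_0$,

$$|X_w|^2-U|X|^2=X_0^2\,|(X/X_0)_w|^2+\big(|X|^2X_{0,w}/X_0\big)_w. \tag{23}$$

For linear combinations of modes, the last term contributes nothing at $w=0$ or at $w_s$. For $w_s=\infty$ this follows from $X_{0,w}/X_0\to0$. So if $X_0$ has no zero in $(0,w_s)$, then $I\ge0$ and there is no growing mode.

Now let $w_*<w_s$. Two independent modes would have different $\sigma$ and be orthogonal, so $I$ would be negative definite on their span. This span contains a nonzero function vanishing at $w_*$, for which (23) gives $I\ge0$. There is thus at most one mode.

For existence, take $X_0$ on $(0,w_*)$, extended by zero. This function has $I=0$. Adding $\epsilon\eta$, where $\eta$ is a bump with $\eta(w_*)=1$, gives $I=2\epsilon X_{0,w}(w_*)+O(\epsilon^2)$, which can be made negative. A cutoff near $w=0$ preserves this sign and makes $\|X\|$ finite.

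The form $\int U|X|^2dw$ is compact relative to $\int|X_w|^2dw+\|X\|^2$, because $U$ is bounded and decays exponentially while $|X|^2$ grows at most linearly. The negative infimum of $I$ at $\|X\|=1$ is therefore finite and attained. The minimizer solves (5) with $\sigma^2>0$. For $w_s=\infty$ it has $c_2=0$, since $\int|X_w|^2dw<\infty$. ∎

The critical position of the singularity is therefore

$$\tilde x_s=\frac{2k}{1-e^{-2w_*(a)}}. \tag{24}$$

For $a=0.4,\ 0.6,\ 0.8$, Eq. (21) gives $w_*\approx3.504,\ 2.703,\ 2.4074$. Then $\tilde x_s/k\approx2.0018,\ 2.0090,\ 2.0163$, which are the three values found numerically in [5]. At $w_s=w_*$, the function $X_0$ is the marginal mode noted there.

### 5.2. Boundary-value problem 3

**Theorem 2.** *Consider any type I solution, with any $a\in(-1,1)$ and $z_s>0$, under the condition (16).*

- *For each spherical harmonic with $\ell\ge2$, there are exactly two growing polar modes.*
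- *For each harmonic with $\ell=1$, there are exactly two growing polar modes if $a>0$, and exactly one if $a<0$.*
- *There are no growing axial modes.*

*Polar modes are counted with their multiplicities as zeros of the function $\Delta$ defined in (25).*

*Proof.* For axial perturbations, (16) gives $h_0(z_s)=Z'(z_s)=0$. Then (15) yields

$$\int_{z_s}^\infty r^{-2}\big[|Z'|^2+(\sigma^2+2n\rho)|Z|^2\big]dz=0,$$

which is impossible for ${\rm Re}\,\sigma>0$ unless $Z=0$.

For polar perturbations, we show that the number of growing modes is independent of $z_s$, and then compute it at large $z_s$. When $\ell=1$ we assume $a\ne0$.

**Step 1. The characteristic function.** We use a standard fact on Jost solutions ([14], Ch. 12; the Volterra iteration given there applies equally to matrices). Let $\int^\infty z|\tilde V|dz<\infty$. Then the equation

$$y''=[\sigma^2+\ell(\ell+1)/z^2+\tilde V]\,y$$

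has a matrix solution that is asymptotic at large $z$, together with its derivative, to the unit matrix times

$$e_\ell=e^{-\sigma z}\sum_{j=0}^{\ell}\frac{(\ell+j)!}{j!\,(\ell-j)!}\,\frac{\sigma^{\ell-j}}{(2z)^j}.$$

This solution and its derivative are continuous in ${\rm Re}\,\sigma\ge0$, including $\sigma=0$, and analytic in ${\rm Re}\,\sigma>0$. At large $|\sigma|$ they equal $e_\ell$ and $e_\ell'$ up to factors $1+O(1/\sigma)$.

For $\ell\ge2$, we have $\Lambda\to n$ at infinity. In terms of $y=(\sqrt{n\nu}\,rG,\ r\Phi)$, Eqs. (13) take the above form at large $z$, with a real symmetric $\tilde V=O(z^{-3}\ln z)$. This gives two Jost solutions.

For $\ell=1$, we have $\Lambda\sim3m/r$, and the system is triangular. The equation for $r\Phi$ has the above form, and

$$(rG)''=(\sigma^2+r''/r)\,rG-2(p/\Lambda)'\,r\Phi,\qquad r''/r=O(z^{-3}),\quad (p/\Lambda)'=O(z^{-2}).$$

One Jost solution has $\Phi=0$ and $rG\sim e_0$. The other has $r\Phi\sim e_1$, with $rG$ found by Volterra integration from infinity. Apart from exponential factors that cancel, the kernel is $O(z/(1+|\sigma|z))$ in the integration variable, and $e_1=O(|\sigma|+1/z)$. The integral thus converges uniformly in $\sigma$, and the same continuity and analyticity hold.

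We convert the two Jost solutions into solutions of (7), continue them to all $z>0$, and define

$$\Delta(\sigma,z_s)=\det\big[B_i^{(j)}(z_s)\big]_{i,j=1,2}, \tag{25}$$

where $j$ labels the solutions. This function is jointly continuous for ${\rm Re}\,\sigma\ge0$ and $z_s>0$, and analytic in ${\rm Re}\,\sigma>0$.

For ${\rm Re}\,\sigma>0$, the Jost solutions span the decaying solutions. The zeros of $\Delta$ there are thus the eigenvalues of Problem 3. The eigenfunctions are not pure gauge. For $\ell\ge2$ the gauge is completely fixed. For $\ell=1$, the identity $\Phi\equiv0$ would give $G(z_s)=0$ and hence $G\equiv0$.

**Step 2. There are no eigenvalues with large $|\sigma|$.** Equations (7a)–(7c) give

$$S''+2(q-c)S'-\sigma^2S=[2\nu\rho+4q(b+c)]S-4cK. \tag{26}$$

For an eigenfunction with ${\rm Re}\,\sigma>0$, put

$$v=(v_1,v_2)=(\sigma r\rho S,\ r\chi),\qquad N=\sup_{z\ge z_s}\big(|v|+|v'/\sigma|\big)<\infty.$$

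The following estimates hold at large $|\sigma|$, uniformly for $z\ge z_s$ and for $z_s$ in a compact subset of $(0,\infty)$. They use $b,c=O(1/z)$ and $p,q,\rho=O(1/z^2)$.

Substituting $H=S'+2qS-K$ into (8) gives $K=O(N/|\sigma|)$, and then $H=O(zN)$. Since $(r\rho)'=(q-c)r\rho$, Eqs. (26) and (7d) give $v''-\sigma^2v=O(N/z^2)$. The combinations $v_\pm=v\pm v'/\sigma$ therefore obey

$$v_\pm'=\pm\sigma v_\pm+O\big(N/(|\sigma|z^2)\big).$$

Integrating from infinity, we find $v_+=O(N/|\sigma|)$ everywhere.

At $z_s$, the conditions (18) make $H$ and $\chi$ proportional to $K$. With (7a), this shows that $v_1'/\sigma$ and $v_2$ are $O(N/|\sigma|)$ there. It follows that $v_-(z_s)=O(N/|\sigma|)$. Integrating outward gives the same bound for $v_-$ everywhere.

Thus $N=O(N/|\sigma|)$, which forces $N=0$ at large $|\sigma|$.

**Step 3. There are no zeros at $\sigma=i\omega\ne0$.** If $\Lambda(z_s)\neq0$, the conditions (19) give

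$$J=\frac{\nu r^2}{b}\,{\rm Im}\big[G^*(nbG'+p\Phi')\big]=0.$$

This remains true if $\Lambda(z_s)=0$. Indeed, the linear forms $B_1,B_2,\mathcal C$ are always independent, because $b,p\ne0$. The solutions of (7) obeying (18) thus form a plane that depends continuously on $z_s$. The flux $J$ is a fixed Hermitian form on the solution space, and the zeros of $\Lambda$ are isolated, so $J=0$ by continuity.

On the other hand, a combination of Jost solutions with $\ell\ge2$ has $y\sim y_\infty e^{-i\omega z}$ and $J=-\omega|y_\infty|^2$. If it obeys (18), it must vanish.

For $\ell=1$, the same argument gives $\Phi\equiv0$. Then $B_1=0$ means $G(z_s)=0$, and the conservation of $r^2\,{\rm Im}(G^*G')$ gives $G\equiv0$.

**Step 4. There is no zero at $\sigma=0$.** For the Jost solutions at $\sigma=0$, Eqs. (10) and (11) show that $H,K,\chi\to0$ at infinity. Equations (7) now imply

$$H''+2bH'-2\nu\rho H=4q^2H-8qp\chi .$$

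Introduce $P=r^2(q\chi+pH/2)$ and $Q=r^2(p\chi-qH/2)$. These are combinations of $\chi$ and $H$ with constant coefficients. From the last equation, (7d) and (7c), they satisfy

$$P_{ww}=\frac{2\nu}{\sinh^2w}P,\qquad Q_{ww}=\Big(\frac{2\nu}{\sinh^2w}+4\Big)Q,\qquad K-H=\frac4k\int_0^wQ\,dw, \tag{27}$$

with $P,Q=O(w^{\ell+1})$ at $w=0$.

We have $p^2+q^2=k^2/r^4$ and $b+q=k\coth w/r^2$. Condition (17) therefore requires

$$P=0,\qquad E\equiv Q\coth w-2\int_0^wQ\,dw=0\qquad\text{at } w=w_s. \tag{28}$$

By convexity, the first condition gives $P\equiv0$. If $Q\not\equiv0$, we may take $Q>0$ for all $w>0$. Then

$$(Q_w\sinh2w-2Q\cosh2w)_w=\frac{2\nu Q\sinh2w}{\sinh^2w}>0,$$

so $Q_w>2Q\coth2w$. Since $2\coth 2w\coth w=2+\sinh^{-2}w$, we obtain

$$E_w=Q_w\coth w-\big(2+\sinh^{-2}w\big)Q>0.$$

As $E(0)=0$, this contradicts (28). Hence $Q\equiv0$, so $H=\chi=K=0$, and $S=0$ by (7b).

By Steps 2–4, for $z_s$ in a compact interval, all zeros of $\Delta$ lie inside a fixed half-disk and none lies on its boundary. By the argument principle, their number is independent of $z_s$.

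**Step 5. The count at large $z_s$.** Take $z_s$ so large that, for $z\ge z_s$, $\Lambda\neq0$ and $\ell(\ell+1)/z^2+\tilde V$ is positive definite.

Then no nonzero combination of Jost solutions has $G=\Phi=0$ at $z_s$. For ${\rm Re}\,\sigma>0$ and for $\sigma=0$, this follows by multiplying the equation by $y^\dagger$ and integrating. For $\sigma=i\omega\ne0$ it follows from the flux. For $\ell=1$, the argument is applied first to $r\Phi$ and then to $(r^2G')'=\sigma^2r^2G$.

There is thus a unique combination with $G(z_s)=1$ and $\Phi(z_s)=\nu p/b$. Up to a nonvanishing analytic factor, $\Delta$ equals

$$F(\sigma)=\big[\sigma^2\Lambda+\kappa+nbG'+p\Phi'\big]_{z=z_s}. \tag{29}$$

This function satisfies $F(\sigma^*)=F(\sigma)^*$ and has three further properties.

(i) At large $|\sigma|$, Step 1 gives $F=\Lambda\sigma^2+O(\sigma)$.

(ii) For $\omega>0$, we have ${\rm Im}\,F(i\omega)=bJ/(\nu r^2)<0$.

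(iii) For sufficiently large $z_s$, $F(0)>0$.

To check (iii) for $\ell\ge2$, note that (20) gives $r^2\kappa\to n(n+2)$. Also $rG'\to-(\ell+1)$ and $r^2p\Phi'\to0$. Hence

$$r^2F(0)\to\tfrac12\,n\,\ell(\ell-1)>0.$$

For $\ell=1$, Eq. (20) reduces to $\kappa=2p^2+3q^2+cp^4/(b\rho\Lambda)$, where the last term is $O(r^{-5})$. Also $p\Phi'\sim-2p^2$. Hence

$$r^4F(0)\to3m^2>0.$$

Now traverse the boundary of a large half-disk in ${\rm Re}\,\sigma\ge0$ counterclockwise. By (i), the arc adds $2\pi$ to $\arg F$ in the limit of large radius. By (ii) and (iii), $\arg F(i\omega)$ starts from $0$ and stays in $(-\pi,0)$ for $\omega>0$. It tends to $-\pi$ if $\Lambda>0$, and to $0$ if $\Lambda<0$. The descent along the whole imaginary axis therefore adds $2\pi$ in the first case and nothing in the second.

So $F$ has two zeros if $\Lambda(z_s)>0$, and one if $\Lambda(z_s)<0$. At large $z_s$, $\Lambda$ is positive for $\ell\ge2$ and has the sign of $m$ for $\ell=1$. ∎

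The mechanism can be read off from (19). When (13) is multiplied by $r^2(n\nu G^*,\Phi^*)$ and integrated, the coefficient of $\sigma^2$ is

$$\int_{z_s}^\infty r^2\big(n\nu|G|^2+|\Phi|^2\big)dz-\frac{\nu r^2\Lambda}{b}|G|^2\Big|_{z_s}.$$

For $\Lambda>0$, deformations of the singular surface thus carry negative kinetic energy, and radiation to infinity amplifies them.

## 6. Conclusion

We have found the exact number of growing radial modes for solutions of types I and II, and of growing nonspherical modes for type I. The counts depend on the theory only through the type of the solution and the position of the singularity. They therefore apply to every STT with solutions of these types.

**Table 1.** Number of growing modes per spherical harmonic.

| Solution | $\ell=0$ | $\ell=1$ | $\ell\ge2$ | Result |
|---|---|---|---|---|
| Type I, $a>0$, $x_s>\tilde x_s$ (stable in [5]) | 0 | 2 | 2 | unstable |
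| Type I, $a>0$, $x_s=\tilde x_s$ | 0 (marginal) | 2 | 2 | unstable |
| Type I, $a>0$, $x_s<\tilde x_s$ | 1 | 2 | 2 | unstable |
| Type I, $a=0$ | 0 | not studied | 2 | unstable |
| Type I, $a<0$ | 0 | 1 | 2 | unstable |
| Type II, $a>0$ | 1 | not studied | not studied | unstable |
| Type II, $a\le0$ | 0 | not studied | not studied | radially stable |

Together with the known instability of type III, this shows that every solution classified in [5] is linearly unstable, including the Barker and Schwinger solutions that pass the radial test.

The nonspherical result depends on the condition (16), as any statement about a naked singularity depends on a boundary condition. The instability persists under every weaker requirement. Conditions of another kind, for example on the extrinsic curvature of the singular surface, define different problems. Since radial stability has proved insufficient here, the radially stable charged solutions in this class of theories should also be tested against polar perturbations.
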